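\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\bze}{\bar\zeta}
\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
\DeclareMathOperator\rank{rank}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Knotted dislocations in Coulomb eigenfunctions]{An elementary construction of knotted\\ dislocations in Coulomb eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enciso, Hartley and Peralta-Salas that every finite link appears, up to a diffeomorphism of~$\RR^3$, among the nodal components of some eigenfunction in each sufficiently high level of the Coulomb Hamiltonian. The proof uses Alexander's theorem on closed braids, a dimension count for harmonic polynomials and two rescalings. It also gives an explicit bound for the level in terms of the braid.
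\end{abstract}

\maketitle

\section{Introduction}

A complex wavefunction in three dimensions typically vanishes along curves around which its phase winds. These curves are the \emph{dislocations} of Nye and Berry~\cite{NB}. In~\cite{Be01}, Berry gave a recipe for producing torus knots as dislocations in bound states of the hydrogen atom, carried it out for the Hopf link and the trefoil, and asked about more complicated links. Enciso, Hartley and Peralta-Salas proved that all links occur, first for the harmonic oscillator~\cite{JEMS} and then for the hydrogen atom~\cite{EHP}. The purpose of this paper is to give an elementary proof of the second result.

The bound states in question are the nonzero solutions $\psi\in H^1(\RR^3)$ of
\[
\bigg(\De+\frac2{|x|}+\la_n\bigg)\psi=0\,,\qquad \la_n:=-\frac1{n^2}\,,\qquad n=1,2,\dots
\]
All we need to know about them is the textbook separation of variables. The eigenspace of~$\la_n$ is spanned by the functions $g_{nl}(|x|)\,H_l(x)$, where $0\leq l<n$, $H_l$ is any homogeneous harmonic polynomial of degree~$l$, and
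\begin{equation}\label{E.g}
g_{nl}(r):=e^{-r/n}\sum_{j=0}^{n-l-1}\binom{n-l-1}{j}\frac{(2l+1)!}{(2l+1+j)!}\Big(-\frac{2r}n\Big)^j\,.
\end{equation}
The sum is the Laguerre polynomial $L^{2l+1}_{n-l-1}(2r/n)$ divided by its value at~$0$.

By a finite link we mean a finite union of disjoint, smoothly embedded circles. The result we shall prove is \cite[Theorem~1]{EHP}:

\begin{theorem}\label{T.main}
For each finite link $L\subset\RR^3$ there is a constant $E=E(L)>0$ with the following property. Whenever $\la_n>-E$, one can find a complex-valued Coulomb eigenfunction~$\psi$ with eigenvalue~$\la_n$ and a diffeomorphism~$\Phi$ of~$\RR^3$ for which $\Phi(L)$ is a union of connected components of~$\psi^{-1}(0)$.
\end{theorem}

As in~\cite{EHP}, the zeros that we construct are \emph{nondegenerate}, that is,
\[
\rank(\nabla\Real\psi,\nabla\Imag\psi)=2
\]
on~$\Phi(L)$. Hence the phase winds once around each component, and the link persists under $C^1$-small perturbations of~$\psi$ (see Lemma~\ref{L.stable}).

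The idea of the proof is to magnify twice. When magnified at the origin, the eigenfunctions of level~$n$ reproduce all harmonic polynomials of degree less than~$n$, simply because $g_{nl}(0)=1$. When magnified around the unit circle, harmonic polynomials in turn reproduce all the monomials $\ze^ke^{im\phi}$, where $\phi$ is the angle along the circle and $\ze$ is a complex coordinate across it. This is the key point, and it follows from a dimension count. Finally, every link is a closed braid, and is therefore the zero set of a linear combination of these monomials.

The proof in~\cite{EHP}, which is the only earlier one we know, is built on the zero-energy Coulomb equation. That equation is solved near an analytic copy of the link by the Cauchy--Kowalewski theorem. The solution is made global by a Runge-type theorem, which requires a Green's function for the singular potential, the Hahn--Banach theorem, unique continuation and elliptic estimates. It is then approximated by eigenfunctions using the Bessel asymptotics of Laguerre polynomials. None of these tools is needed here. We keep only the last step, the stability of nondegenerate zeros, and we prove the case we use.

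Several of our ingredients come from earlier work. Obtaining a knot by unfolding a circle of high-order zeros is the method of Berry and Dennis~\cite{BD1}, used for hydrogen in~\cite{Be01}. Passing to a simpler equation at small scales appears in~\cite{BD2,JEMS}. Encoding a braid by a polynomial with trigonometric coefficients, and then contracting it towards a circle, is the method of Bode and Dennis~\cite{BoD}, which extends~\cite{De10}. Their polynomials are harmonic on~$\RR^4$ and cut out the link on the unit sphere, which does not give a solution of our equation on~$\RR^3$. A related braid construction for the paraxial equation has been checked for knots with up to eight crossings, without a general proof~\cite{Bo24}. That harmonic functions on~$\RR^3$ can vanish on arbitrary links is known through Runge approximation~\cite{EP}, but we do not use this. What we add is Lemma~\ref{L.circle}, which allows one to unfold a circle into any braid without leaving the class of harmonic polynomials.

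In Section~\ref{S.small} we pass from harmonic polynomials to Coulomb eigenfunctions. Section~\ref{S.approx} contains the dimension count and the resulting approximation theorem near a circle. The two are combined in Section~\ref{S.main} to prove Theorem~\ref{T.main}.

\section{Small~$r$ asymptotics for Coulomb eigenfunctions}
\label{S.small}

In this section we show that every harmonic polynomial is a limit of rescaled eigenfunctions of a fixed level. Throughout the paper, polynomials have complex coefficients, $(\rho,\phi,z)$ are cylindrical coordinates on~$\RR^3$, and
\[
\ze:=\rho-1+iz\,,\qquad T:=\big\{x\in\RR^3:|\ze|\leq\tfrac12\big\}\,.
\]
Thus $T$ is a solid torus around the unit circle $\{\ze=0\}$, with coordinates $(\ze,\phi)$, and $\frac12\leq|x|\leq\frac32$ on~$T$.

\begin{proposition}\label{P.small}
Let $H$ be a harmonic polynomial on~$\RR^3$ of degree at most~$N$. For all $n>N$ and $0<\ep<1$ there is a function~$\psi$ in the eigenspace of~$\la_n$ such that
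\[
\|\psi(\ep\,\cdot)-H\|_{C^1(T)}\leq C\ep\,,
\]
where $C$ depends only on~$H$.
\end{proposition}

\begin{proof}
Write $H=\sum_{l=0}^NH_l$ as the sum of its homogeneous parts, each of which is harmonic. The function
\[
\psi(x):=\sum_{l=0}^N\ep^{-l}g_{nl}(|x|)\,H_l(x)
\]
lies in the eigenspace of~$\la_n$, and
\[
\psi(\ep x)-H(x)=\sum_{l=0}^N\big(g_{nl}(\ep|x|)-1\big)\,H_l(x)\,.
\]
Since $g_{nl}$ is smooth and $g_{nl}(0)=1$, this is $O(\ep)$ in~$C^1(T)$. The constant does not depend on~$n$: in each of the two factors of~\eqref{E.g} the coefficient of~$r^j$ has modulus at most~$1/j!$, so $|g_{nl}'(r)|\leq2e^{2r}$ for $r\geq0$.
\end{proof}

\section{An approximation theorem for harmonic polynomials near a circle}
\label{S.approx}

We now magnify harmonic polynomials around the unit circle. The first step is to find one with a prescribed leading term there.

\begin{lemma}\label{L.circle}
For all integers $k\geq0$ and~$m$ there is a harmonic polynomial on~$\RR^3$, of degree at most $|m|+2k+1$, of the form
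\[
H_{km}=e^{im\phi}\big(\ze^k+R_{km}(\ze,\bze)\big)\,,
\]
where $R_{km}$ is a polynomial all of whose monomials have degree greater than~$k$.
\end{lemma}

\begin{proof}
For each $l\geq|m|$, the solid spherical harmonic $|x|^lY_{lm}$ equals $e^{im\phi}h_l(\rho,z)$, where $h_l$ is a nonzero real homogeneous polynomial of degree~$l$. Let $W$ be the real span of the~$h_l$ with $|m|\leq l\leq|m|+2k+1$, so that $\dim W=2k+2$.

Any polynomial in $(\rho,z)$ can be rewritten as a polynomial in $(\ze,\bze)$. We call its lowest nonzero homogeneous part in the latter variables its \emph{leading part}, and the degree of this part its \emph{order}. The zero polynomial has order~$\infty$.

For $h\in W$, the equation $\De(e^{im\phi}h)=0$ reads
\[
4\rho^2\,\pd_\ze\pd_{\bze}h+\rho\,\pd_\rho h-m^2h=0\,,\qquad \rho=1+\Real\ze\,,
\]
where $\pd_\ze=\frac12(\pd_\rho-i\pd_z)$. If $h$ has finite order $j\geq2$, the terms of degree $j-2$ in this identity show that $\pd_\ze\pd_{\bze}$ annihilates the leading part of~$h$. This is trivially true for $j=1$ as well. As $h$ is real, its leading part for $j\geq1$ must therefore be
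\begin{equation}\label{E.lead}
a\ze^j+\bar a\bze^j\,,\qquad a\in\CC\setminus\{0\}\,.
\end{equation}
Consequently, among the elements of~$W$ of order at least~$j$, those of order at least $j+1$ form a subspace of real codimension at most two. For $j=0$ the codimension is at most one. Since $\dim W>2k+1$, there is a nonzero $h\in W$ of some order $j>k$, and its leading part has the form~\eqref{E.lead}.

It remains to remove the term $\bar a\bze^j$ and lower the order to~$k$. Both are achieved by the operator
\[
D:=x\cdot\nabla-i\pd_z\,.
\]
Since $\De D=(D+2)\De$, it maps harmonic polynomials to harmonic polynomials, and it does not raise their degree. In our coordinates,
\[
D=\rho\,\pd_\rho+z\,\pd_z-i\pd_z=2\pd_\ze+\big(\ze\pd_\ze+\bze\pd_{\bze}\big)\,.
\]
In particular, $D$ commutes with multiplication by~$e^{im\phi}$. The operator in parentheses multiplies each monomial in $(\ze,\bze)$ by a constant, so the leading part of~$Dh$ is $2ja\,\ze^{j-1}$. Repeating the argument, we find that the leading part of $D^{j-k}h$ is $b\,\ze^k$, with $b:=2^{j-k}a\,j!/k!\neq0$. We can then take $H_{km}:=b^{-1}D^{j-k}(e^{im\phi}h)$.
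\end{proof}

For $0<\de<1$, let $S_\de:T\to T$ be the contraction
\[
S_\de(\ze,\phi):=(\de\ze,\phi)\,.
\]
The approximation theorem is a direct consequence of the lemma.

\begin{theorem}\label{T.approx}
Let $P(\ze,\phi)=\sum_{k=0}^sa_k(\phi)\,\ze^k$, where the~$a_k$ are smooth, complex-valued and $2\pi$-periodic. For every $\eta>0$ there are a harmonic polynomial~$H$ on~$\RR^3$ and a number $\de\in(0,1)$ such that
\[
\|H\circ S_\de-P\|_{C^1(T)}<\eta\,.
\]
\end{theorem}

\begin{proof}
Truncating the Fourier series of the~$a_k$ gives a finite sum
\[
Q=\sum_{k,m}c_{km}\,\ze^ke^{im\phi}
\]
with $\|Q-P\|_{C^1(T)}<\eta/2$. Set $H:=\sum_{k,m}c_{km}\,\de^{-k}H_{km}$. Then
\[
H\circ S_\de-Q=\sum_{k,m}c_{km}\,e^{im\phi}\,\de^{-k}R_{km}(\de\ze,\de\bze)\,.
\]
Every monomial on the right carries a positive power of~$\de$, so the $C^1(T)$ norm of this sum is less than $\eta/2$ for small~$\de$.
\end{proof}

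\section{Coulomb eigenfunctions with knotted dislocations}
\label{S.main}

In this section we prove Theorem~\ref{T.main}. We shall use the following standard special case of Thom's isotopy theorem~\cite[Theorem~20.2]{AR}, whose proof is included for completeness.

\begin{lemma}\label{L.stable}
Let $K\subset\RR^3$ be a smooth compact solid torus, and let $F:K\to\CC$ be a smooth function whose zeros are nondegenerate and lie in the interior of~$K$. If $G$ is close enough to~$F$ in~$C^1(K)$, then its zeros have the same two properties, and $G^{-1}(0)=\Phi_1(F^{-1}(0))$ for a diffeomorphism~$\Phi_1$ of~$\RR^3$ that is as smooth as~$G$ and $C^1$-close to the identity.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest-point projection onto the compact curve $Z:=F^{-1}(0)$. By the inverse function theorem, for small $c>0$ the map $(w,p):=(F,\pi)$ identifies an open neighborhood $U\subset K$ of~$Z$ with $\{|w|<3c\}\times Z$. Choose a smooth function $\chi:\CC\to[0,1]$ equal to~$1$ for $|w|\leq c$ and to~$0$ for $|w|\geq2c$. If $|G-F|<c$, we can define
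\[
\Psi(w,p):=\big(w+\chi(w)\,(G-F)(w,p),\;p\big)
\]
on~$U$ and extend $\Psi$ by the identity. If $G-F$ is $C^1$-small, then $\Psi$ is $C^1$-close to the identity, so it is a diffeomorphism of~$\RR^3$.

The set $U':=\{|w|<c\}\subset U$ contains $\Psi^{-1}(Z)$, and $G=F\circ\Psi$ on~$U'$. On the compact set $K\setminus U'$ the function $|F|$ has a positive minimum, so $G$ has no zeros there once it is close enough to~$F$. The lemma follows with $\Phi_1:=\Psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Alexander's theorem~\cite{Al} states that every link is ambient isotopic to a closed braid. That is, there is a diffeomorphism~$\Phi_0$ of~$\RR^3$ such that $L_0:=\Phi_0(L)$ lies in the interior of~$T$ and is transverse to all the discs $\{\phi=\text{const}\}$. Each disc then meets~$L_0$ in the same number of distinct points $\ze_1(\phi),\dots,\ze_s(\phi)$, which can locally be labeled so as to depend smoothly on~$\phi$. The product
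\begin{equation}\label{E.braid}
P(\ze,\phi):=\prod_{j=1}^s\big(\ze-\ze_j(\phi)\big)
\end{equation}
does not depend on the labeling, so it is a polynomial in~$\ze$ with smooth $2\pi$-periodic coefficients. Its zero set is~$L_0$. Its zeros are nondegenerate because it is holomorphic in~$\ze$ with simple roots.

Choose $\eta>0$ so that Lemma~\ref{L.stable}, with $K=T$ and $F=P$, applies whenever $\|G-P\|_{C^1(T)}<2\eta$. Fix $H$ and~$\de$ as in Theorem~\ref{T.approx}, let $N\geq1$ bound the degree of~$H$, and set
\[
E:=N^{-2}\,.
\]
Suppose that $\la_n>-E$, which means that $n>N$. Let $\psi$ be given by Proposition~\ref{P.small}, and put $\Theta(x):=\ep\,S_\de(x)$. The function $\psi\circ\Theta$ is smooth on~$T$, because $\Theta(T)$ avoids the origin. Since $S_\de$ is a fixed smooth map of~$T$ into itself,
\[
\|\psi\circ\Theta-P\|_{C^1(T)}\leq\big\|\big(\psi(\ep\,\cdot)-H\big)\circ S_\de\big\|_{C^1(T)}+\|H\circ S_\de-P\|_{C^1(T)}<C'\ep+\eta\,,
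\]
with $C'$ independent of~$\ep$ and~$n$. Fix $\ep$ with $C'\ep<\eta$. By Lemma~\ref{L.stable}, the zeros of $\psi\circ\Theta$ in~$T$ are nondegenerate and form a link $\Phi_1(L_0)$ in the interior of~$T$. In particular, $\psi$ is not identically zero.

The map $S_\de$, and hence~$\Theta$, extends to a diffeomorphism of~$\RR^3$. To see this, take a diffeomorphism~$\sigma$ of~$[0,1)$ with $\sigma(t)=\de t$ for $t\leq\frac12$ and $\sigma(t)=t$ for $t\geq\frac34$, and use $(\ze,\phi)\mapsto(\sigma(|\ze|)\,\ze/|\ze|,\phi)$ where $0<|\ze|<1$ and the identity elsewhere. With $\Phi:=\Theta\circ\Phi_1\circ\Phi_0$, we obtain
\[
\Phi(L)=\psi^{-1}(0)\cap\Theta(T)=\psi^{-1}(0)\cap\operatorname{int}\Theta(T)\,.
\]
Thus $\Phi(L)$ is both closed and open in~$\psi^{-1}(0)$, so it is a union of connected components of this set.
\end{proof}

\begin{remark}
The proof gives an explicit value of~$E$. Suppose that the polynomial~\eqref{E.braid} is already a finite sum $\sum c_{km}\ze^ke^{im\phi}$; an algorithm that produces such a polynomial from a braid word is given in~\cite{BoD}. Then we can take $Q=P$ in the proof of Theorem~\ref{T.approx}, and the link appears at every level
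\[
n\geq2+\max\{|m|+2k:c_{km}\neq0\}\,.
\]
For the $(p,q)$ torus link with $p,q\geq1$ we can use $P=\ze^p-4^{-p}e^{iq\phi}$, which gives $n\geq2+\max\{2p,q\}$. This bound is not sharp. The harmonic polynomials
\[
H_{20}=\tfrac14(\rho^2-1)^2+z^2(1-2\rho^2)+\tfrac23z^4+iz\big(\rho^2-1-\tfrac23z^2\big)\,,\qquad H_{0q}=\rho^qe^{iq\phi}
\]
have the form required in Lemma~\ref{L.circle}, so the Hopf link and the trefoil both appear for all $n\geq5$. The constructions in~\cite{Be01} need $n\geq6$ and $n\geq7$, respectively.
\end{remark}

\begin{remark}
The numbers $\de$ and~$\ep$ depend on~$L$ but not on~$n$. Hence $\Phi(L)$ stays close to the fixed link $\Theta(L_0)$ and does not shrink as $n\to\infty$. We do not, however, prescribe its size or position. The closing remark of~\cite{EHP} supplements Theorem~\ref{T.main} by observing that $\Phi$ can be taken close to the identity when $L$ lies in a certain punctured ball, and our argument does not give this additional statement.
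\end{remark}

\end{document}
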